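# A 2-Approximation for Feedback Vertex Set in Poly-Logarithmic Depth

Claude

*Autonomous unpublished manuscript*

## Abstract

Minimum-weight *feedback vertex set* (FVS) has had polynomial-time 2-approximation algorithms since the mid-1990s, and this ratio is optimal under standard assumptions. These algorithms may delete only one vertex per iteration, and each deletion changes the degrees that determine the next. We present ParFVS, a parallel algorithm that attains ratio exactly 2 on every undirected graph with non-negative vertex weights. With high probability it uses $O((m+n)\log^3 n)$ work and $O(\log^4 n)$ depth, independently of the weights. A deterministic version places the 2-approximation in NC. To our knowledge, no constant ratio was previously known in poly-logarithmic depth, even for unit weights and with polynomial work. We also show that reproducing the output of the classical Becker–Geiger algorithm is P-hard.

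## 1 Introduction

A feedback vertex set of an undirected graph is a set of vertices that meets every cycle. Finding one of minimum weight is a basic NP-hard covering problem, with applications in constraint satisfaction and Bayesian inference [3]. Bafna, Berman and Fujito [1] and Becker and Geiger [4] gave 2-approximation algorithms. Since vertex cover reduces to FVS with no loss in ratio, no smaller constant is possible under the Unique Games Conjecture [13]. A recent preprint derives the same threshold from $\mathsf P\ne\mathsf{NP}$ [17].

For other covering problems, the sequential guarantees were matched or nearly matched in parallel long ago. Set cover has a logarithmic approximation in NC [6]. Weighted vertex cover has a $(2+\epsilon)$-approximation in NC [14] and a 2-approximation in RNC [15].

These methods do not extend directly to FVS. There can be exponentially many cycles to cover, and the covering relaxation has a logarithmic integrality gap [3]. The algorithms of [1, 4] instead charge each vertex according to its degree in a shrinking graph. They then prune the solution in reverse order of selection, and their analysis depends on that order. This leaves open whether ratio 2, or any constant ratio, can be reached in poly-logarithmic depth.

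### 1.1 Our Contributions

We answer this question with the optimal ratio and near-linear work. We measure *work* (the number of operations) and *depth* (parallel time) on a CRCW PRAM. Weights are only added, subtracted, compared and halved, each at unit cost.

**Theorem 1.1.** *There is a randomized parallel algorithm that, given a graph with $n$ vertices, $m$ edges and non-negative vertex weights, always returns a feedback vertex set of weight at most twice the minimum. With high probability it uses $O((m+n)\log^3 n)$ work and $O(\log^4 n)$ depth. For integer weights given in binary, such a set can also be found in deterministic NC.*

The algorithm batches the sequential process into coarse steps. Batching normally costs a factor of $1+\epsilon$ in the ratio. Our main structural result is that, once three kinds of small subgraph are dealt with, the classical factor-2 inequality has slack linear in the number of vertices of degree at least three. The algorithm is arranged so that this slack pays for all of its errors.

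Some departure from the classical process is needed unless $\mathsf P=\mathsf{NC}$.

**Theorem 1.2.** *Deciding whether a given vertex belongs to the output of the Becker–Geiger degree rule is P-hard, even for polynomially bounded integer weights on which the rule meets no ties.*

### 1.2 Weighted Feedback Vertex Set

The input is a simple graph $G$ with weights $w:V(G)\to\mathbb R_{\ge0}$. For a function $f$ and a set $S$ we write $f(S)=\sum_{x\in S}f(x)$. An FVS $F$ is *minimal* if no proper subset is an FVS. Equivalently, each $v\in F$ has a *witness cycle*, which meets $F$ only in $v$.

The *core* of a graph is what remains after repeatedly deleting vertices of degree at most one. It contains every subgraph of minimum degree at least two, and in particular every cycle.

Let $H$ be a core. We write $d_H(v)$ for degrees, with $d_H(v)=0$ if $v\notin H$, and we write $H_D$ for the core of $H-D$.

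- A **branch vertex** has degree at least three. The set of branch vertices is $B$, and $b=|B|$.
- A **thread** is a path between two distinct branch vertices whose internal vertices, if any, have degree two. The set of threads is $\mathcal T$. We view it as a multigraph on $B$. The vertices of a thread include its ends.
- A **loop** is a cycle with at most one branch vertex.

Threads and loops partition the edges of $H$. We often use the following observation.

**Fact 1.3.** *Let $e$ be a thread or loop of $H$. A subgraph of minimum degree at least two that contains an edge of $e$, or a vertex of $e$ outside $B$, contains all of $e$. Hence a minimal FVS that contains a vertex of $e$ outside $B$ contains no other vertex of $e$.*

The first statement follows by walking along $e$. The second follows by applying the first to a witness cycle.

### 1.3 Related Works

The algorithms of [1, 4] are instances of the local-ratio method of Bar-Yehuda and Even [2], and Chudak et al. [10] recast them as primal–dual algorithms. From this line of work we take the weighting $d(v)-1$, the separate treatment of loops, and the idea of counting edges between a minimal solution and the trees it leaves. Chandrasekaran, Chekuri and Kulkarni [8] recently obtained ratio 2 by iterative rounding. Their algorithm solves a sequence of linear programs and has no poly-logarithmic depth bound.

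Parallel work on undirected FVS has concerned *minimal* solutions, which carry no approximation guarantee. Chen and He [9] gave NC algorithms for planar graphs and other special classes, and Windsor [20] gave one for general graphs. We need to extend a given solution to a minimal one in near-linear work, and we include a self-contained routine for this based on Luby's algorithm [16].

Geometric layering is used for parallel set cover by Berger, Rompel and Shor [6] and by Blelloch, Peng and Tangwongsan [7]. Dhulipala et al. [12] combine it with vertex capacities inside each layer to parallelize agglomerative clustering, and our layers have the same two-level form. In all three works the layering costs a factor of $1+\epsilon$. Within a layer we compute a nearly maximal edge packing in the sense of Khuller, Vishkin and Young [14], using a variant of the bid-scaling method of Ben-Basat et al. [5].

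## 2 Parallel Approximate FVS

We first recall the sequential argument. Give each vertex of a nonempty core $H$ the weight $d_H(v)-1$. Every FVS then weighs at least $|E(H)|-|V(H)|+1$. If $H$ has no loops, every *minimal* FVS weighs at most twice this amount [1, 10]. One can therefore subtract these weights continuously over time, delete each vertex when its weight reaches zero, and restore minimality in reverse order.

To parallelize this process we advance time in geometrically growing **layers**. Many vertices may then disappear in one layer, and we lose control of their order. We will show that a layer of length $s$ loses only $O(s)$ per branch vertex, regardless of its degree. We therefore look for slack of order $b$ per unit of time.

Such slack does not always exist. Join copies of $K_4$ minus an edge into a ring to form a cubic graph, and take the two non-adjacent vertices of each copy. This is a minimal FVS of weight exactly $2(|E|-|V|)$. Apart from loops, however, there are only two obstructions, which we call **gadgets**:

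- A **digon** consists of two threads with the same ends, where at least one end has degree at most four.
- A **diamond** consists of five threads $aa'$, $au$, $a'u$, $av$, $a'v$ on four distinct branch vertices, where $d_H(a)=d_H(a')=3$.

Deleting vertices can create new obstructions, but only by reducing some degree to four or less. We say that a branch vertex $v$ is **touched** by a set $D$ if
$$\min(d_{H_D}(v),5)<\min(d_H(v),5).$$
Let $\rho(D)$ be the number of touched vertices, and call $D$ **large** if $\rho(D)\ge b/100$. If $H_D\subseteq H_{D'}$ then $\rho(D)\ge\rho(D')$. In particular, supersets of large sets are large.

The algorithm works in **phases**, one per recursive call of Algorithm 1, starting from the core of $G$. A phase deals with the current obstructions, restarts the clock, and runs layers until the deleted set is large. All layers but the last accumulate slack. The last layer is only a small fraction of the elapsed time, so the slack covers its loss.

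> **Algorithm 1.** ParFVS$(H,w)$
>
> **Input:** A core $H$ and weights $w\ge0$.
> **Output:** A minimal FVS of $H$.
>
> 1. If $H$ is empty, return $\emptyset$.
> 2. $c\gets$ Clean$(H,w)$.
> 3. $(\omega,D^-,D^+)\gets$ Layers$(H,c)$.
> 4. $F^+\gets$ ParFVS$(H_{D^+},\,c-\omega)$.
> 5. $F^-\gets$ Complete$(H_{D^-},D^+,F^+)$.
> 6. Return $F\gets$ Complete$(H,D^-,F^-)$.

**Cleaning.** For a loop or gadget $Q$, let $\gamma_Q(x)=d_Q(x)-1$ on $Q$, and let $\gamma_Q=0$ elsewhere. Thus $\gamma_Q$ is 2 on the vertices $a,a'$ of a diamond, and is otherwise 1 on $Q$. Clean subtracts multiples of these functions from $w$ in three steps.

1. For each loop $L$ with no branch vertex, subtract its minimum vertex weight times $\gamma_L$.
2. For each branch vertex $v$ with loops $L_1,\dots,L_k$, let $\mu_i$ be the minimum weight on $L_i-v$. Subtract $\sum_i\alpha_i\gamma_{L_i}$, where $\alpha_i=\min\bigl(\mu_i,\max(0,\,w(v)-\sum_{h<i}\mu_h)\bigr)$.
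3. Find a maximal family $\mathcal M$ of vertex-disjoint gadgets of $H$. For each $Q\in\mathcal M$, subtract the largest multiple of $\gamma_Q$ that keeps the weights non-negative.

In step 2, either $\sum_i\mu_i\le w(v)$ and every $L_i$ gets a vertex of weight zero, or $v$ itself gets weight zero. So the resulting weights $c$ are non-negative, and the set
$$D_0=\{v:c(v)=0\}$$
meets every loop and every member of $\mathcal M$.

**Layers.** Algorithm 2 keeps a value $z_e$ on each thread. We write $z(v)$ for the sum over threads ending at $v$. Until one of its vertices is deleted, a thread's value equals the current time $t$. A branch vertex is charged about $z(v)-t$, and an internal vertex of $e$ is charged $z_e$. Before any deletion, and in the absence of loops, these are the sequential charges $t(d_H(v)-1)$.

Each layer calls a routine Pack, whose input is a step length $s>0$, caps $\kappa_e\in[0,s]$ on threads, and budgets $r_v\ge0$ on branch vertices. It returns values $0\le y_e\le\kappa_e$ with $y(v)\le r_v$ for all $v$, such that
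$$\text{every given thread } e \text{ has } y_e=\kappa_e \text{ or has an end } v \text{ with } y(v)\ge r_v-s. \tag{1}$$
Let $N$ be the least power of two that is at least $n$.

> **Algorithm 2.** Layers$(H,c)$
>
> 1. If $D_0$ is large, return $(0,D_0,D_0)$.
> 2. Let $\lambda$ be the least value for which $\{v:c(v)\le\lambda\}$ is large. Set $t_0\gets0$ and $z\gets0$.
> 3. For $j=1,2,\dots$:
>    - (a) Let $s=\lambda/N$ if $j=1$, and $s=t_{j-1}/32$ otherwise. Set $t_j\gets t_{j-1}+s$.
>    - (b) Call a thread *live* if it has no vertex in $D_{j-1}$. For live $e$, let $\kappa_e$ be the minimum of $s$ and of $c(p)-z_e$ over internal vertices $p$ of $e$. For $v\in B$, let $r_v=c(v)+t_j-z(v)$.
>    - (c) Run Pack on the live threads and add its output to $z$.
>    - (d) Form $D_j$ from $D_{j-1}$ by adding every $v\in B$ with $z(v)\ge c(v)+t_{j-1}$, and every internal vertex $p$ of a thread $e$ with $z_e=c(p)$.
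>    - (e) If $D_j$ is large, set $J\gets j$ and go to Line 4.
> 4. Set $\omega=c$ on $D_J$. Outside $D_J$, set $\omega(v)=\max(0,z(v)-t_J)$ for $v\in B$, set $\omega(p)=z_e$ for internal vertices $p$ of a thread $e$, and set $\omega=0$ elsewhere.
> 5. Return $(\omega,D_{J-1},D_J)$.

The value $\lambda$ exists because $V(H)$ is large. It is positive because $D_0$ is not large.

**Completion.** Complete$(K,C,F_0)$ receives a minimal FVS $F_0$ of $K_C$. It returns a minimal FVS $F$ of $K$ with $F_0\subseteq F\subseteq F_0\cup C$. Algorithm 1 calls it twice so that the solution is also minimal in $H_{D^-}$, the graph that supplies the slack.

### 2.1 Theoretical Analysis

We state the main steps here and prove them in Appendix A. First, cleaning respects the factor 2.

**Lemma 2.1.** *If $Q$ is a loop or gadget of $H$, then $\gamma_Q(F)\le2\gamma_Q(X)$ for every minimal FVS $F$ of $H$ and every FVS $X$ of $H$.*

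The next lemma is the central one. After cleaning, the classical inequality has linear slack for as long as few vertices are touched.

**Lemma 2.2.** *Let $D\supseteq D_0$ and $K=H_D$. Every minimal FVS $F$ of $K$ satisfies*
$$\sum_{v\in F}(d_K(v)-1)\;\le\;2\bigl(|E(K)|-|V(K)|\bigr)-\frac{b-25\rho(D)}{7}.$$

The choice of $\lambda$ makes the number of layers independent of the weights. It also ensures that the last layer is never the first.

**Lemma 2.3.** *If Algorithm 2 passes Line 1, then $2\le J=O(\log n)$.*

Together, these two lemmas show that the layers lose nothing in the ratio.

**Lemma 2.4.** *The output of Algorithm 2 satisfies $0\le\omega\le c$, with $\omega=c$ on $D^+$. Let $F$ be a minimal FVS of $H$ such that $F\cap V(H_{D^-})$ is a minimal FVS of $H_{D^-}$. Then $\omega(F)\le2\omega(X)$ for every FVS $X$ of $H$.*

Each phase touches a constant fraction of the branch vertices, so there are $O(\log n)$ phases. Adding the guarantees over all phases gives Theorem 1.1.

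### 2.2 Lower Bound

We prove Theorem 1.2 by a reduction from the lexicographically first maximal independent set problem. We choose weights that force the degree rule to select vertices in a prescribed order. Its pruning pass then carries out the greedy independent set algorithm. Appendix B gives the construction.

### 2.3 Algorithm Implementation

Besides standard graph primitives, the algorithm needs the two routines specified above. Both are described in Appendix A.

**Lemma 2.5.** *Pack can be implemented deterministically in $O((m+n)\log n)$ work and $O(\log^2 n)$ depth.*

**Lemma 2.6.** *Complete can be implemented in $O((m+n)\log^2 n)$ work and $O(\log^3 n)$ depth with high probability. It can also be implemented in deterministic NC.*

## 3 Conclusion

We have shown that weighted feedback vertex set can be approximated within the optimal factor of 2 in near-linear work and poly-logarithmic depth. Randomness is used only to find maximal families of disjoint sets, and it would be interesting to obtain near-linear work deterministically. Another question is whether a similar slack argument applies to subset feedback vertex set, or to deletion to bounded treewidth.

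## A Missing Details and Proofs

### A.1 Gadgets and Slack

**Proof of Lemma 2.1.** Suppose $Q$ is a loop or digon. Then $\gamma_Q(X)\ge1$. By Fact 1.3, $F$ contains at most one vertex of a loop. In a digon, it contains either only ends, or only internal vertices with at most one per thread. So $\gamma_Q(F)\le2$.

Now suppose $Q$ is a diamond. It consists of three internally disjoint paths from $a$ to $a'$, so no other single vertex meets all its cycles. Hence $\gamma_Q(X)\ge2$. We show that $\gamma_Q(F)\le4$. By Fact 1.3, a thread with an end outside $F$ contains at most one vertex of $F$.

- *Both $a$ and $a'$ are in $F$.* No internal vertex of the five threads is in $F$. The witness cycle of $a$ avoids $a'$, so it uses the threads $au$ and $av$. Thus $u,v\notin F$ and $\gamma_Q(F)=4$.
- *Exactly one of them, say $a$, is in $F$.* No internal vertex of a thread at $a$ is in $F$. All other vertices of $F\cap Q$ therefore lie on $a'u$ or $a'v$, with at most one on each. So $\gamma_Q(F)\le4$.
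- *Neither is in $F$.* Each of the five threads contains at most one vertex of $F$. Since $u$ and $v$ each lie on two threads, $|F\cap Q|=5$ would require an internal vertex on every thread. But the witness cycle of the vertex on $aa'$ contains a second thread at $a$, which then has no vertex of $F$. So $\gamma_Q(F)=|F\cap Q|\le4$. ∎

**Proof of Lemma 2.2.** Write $\rho=\rho(D)$.

*Step 1: every family of vertex-disjoint gadgets of $H$ has at most $4\rho$ members.*

Each $Q\in\mathcal M$ has a thread that meets $D_0\subseteq D$. By Fact 1.3, no edge of this thread is in $K$. Every thread of a gadget has an end of degree at most four in $H$, and this end is therefore touched. The members of $\mathcal M$ are disjoint, so $|\mathcal M|\le\rho$.

By maximality, every gadget of $H$ meets a member of $\mathcal M$. Gadgets are unions of threads, so two that meet share a branch vertex. Each member of $\mathcal M$ has at most four branch vertices, which proves the claim.

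*Step 2: splitting the slack among trees.*

Fix a witness cycle in $K$ for each $v\in F$. Removing $v$ from it leaves a path in one tree $T$ of the forest $K-F$, and we assign $v$ to $T$. Let $F_T$ be the set of vertices assigned to $T$, and put
$$k_T=|F_T|,\qquad x_T=\sum_{u\in T}(d_K(u)-2)\ge0.$$
Exactly $x_T+2$ edges of $K$ leave $T$, and each vertex of $F_T$ receives at least two of them. Hence
$$2k_T\le x_T+2. \tag{2}$$
Since $2(|E(K)|-|V(K)|)=\sum_{v\in K}(d_K(v)-2)$, the slack we must bound is
$$\sigma:=2\bigl(|E(K)|-|V(K)|\bigr)-\sum_{v\in F}(d_K(v)-1)=\sum_T(x_T-k_T).$$

Each untouched vertex of $B$ has degree at least three in $K$, so it contributes at least one to some $x_T$ or $k_T$. Thus $\sum_T(x_T+k_T)\ge b-\rho$, and
$$7\sigma\ \ge\ b-\rho+\sum_T(6x_T-8k_T). \tag{3}$$

A tree with $x_T>k_T$ contributes a non-negative term to (3). For $k_T\le3$ this follows from $x_T\ge k_T+1$, and for $k_T\ge3$ it follows from (2). If $x_T\le k_T$, then (2) forces $(x_T,k_T)$ to be $(0,0)$, $(0,1)$, $(1,1)$ or $(2,2)$. The corresponding terms are $0$, $-8$, $-2$ and $-4$. Call $T$ *exceptional* in the last three cases.

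*Step 3: an exceptional tree $T$ with no touched vertex has $x_T\ge1$, and $T\cup F_T$ contains a gadget of $H$.*

Since $x_T\le2$, all vertices of $T$ have degree at most four in $K$. None is touched, so they have the same degrees in $H$. The witness cycles of $F_T$ lie in $T\cup F_T$. They avoid $D_0$, so none is a loop of $H$. Each thus contains at least two vertices of $B$, at least one of which is in $T$. As $F_T\neq\emptyset$, this gives $x_T\ge1$.

If one of these cycles has exactly two vertices of $B$, it is a digon. Otherwise each has at least three, so $T$ contains at least two vertices of $B$. Then $(x_T,k_T)=(2,2)$, and $T\cap B$ consists of two vertices $a,a'$ of degree three. Write $F_T=\{u,v\}$. Both $u$ and $v$ must lie in $B$, and both witness cycles contain the unique path of $T$ from $a$ to $a'$. The union of the two cycles is a diamond.

*Step 4: counting.*

At most $\rho$ exceptional trees contain a touched vertex, and each contributes at least $-8$ to (3). The sets $T\cup F_T$ are pairwise disjoint. So by Steps 1 and 3 there are at most $4\rho$ other exceptional trees, each contributing at least $-4$. Therefore
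$$7\sigma\ge b-\rho-8\rho-16\rho=b-25\rho. \qquad ∎$$

### A.2 Analysis of the Layers

**Lemma A.1.** *Initially ($j=0$) and after each layer $j$ of Algorithm 2, the following hold.*

1. *Every thread $e$ has $0\le z_e\le t_j$. Every internal vertex $p$ of $e$ has $z_e\le c(p)$, with equality if $p\in D_j$.*
2. *Every $v\in B$ has $z(v)\le c(v)+t_j$. If $v\in D_j$, then also $c(v)\le z(v)$.*
3. *Every thread with no vertex in $D_j$ has $z_e=t_j$.*

**Proof.** All three statements hold for $j=0$. The caps and budgets preserve the upper bounds in (1) and (2). The claims about vertices of $D_j$ hold when a vertex is added. They remain true afterwards, because no thread containing that vertex is live again.

For (3), let $e$ have no vertex in $D_j$. It was live in layer $j$, so by induction it started that layer with value $t_{j-1}$. If an end $v$ had $y(v)\ge r_v-s$, its new total would satisfy $z(v)\ge c(v)+t_{j-1}$, placing it in $D_j$. So the guarantee of Pack gives $y_e=\kappa_e$. If $\kappa_e<s$, an internal vertex would have entered $D_j$. Hence $y_e=s$ and $z_e=t_j$. ∎

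For $D\supseteq D_0$, Fact 1.3 shows that $H_D$ is a union of whole threads of $H$, because $D_0$ meets every loop. Each vertex of $B\cap V(H_D)$ is an end of at least two of these threads. We use this in the next two proofs.

**Proof of Lemma 2.3.** By Lemma A.1, every vertex of $D_1$ has weight at most $(n-1)t_1<\lambda$. The set $\{v:c(v)<\lambda\}$ is not large, by the choice of $\lambda$. So $D_1$ is not large, and $J\ge2$.

We have $t_j=(33/32)^{j-1}\lambda/N$, which exceeds $\lambda$ for some $j=O(\log n)$. Suppose that this layer is reached. All threads of $H$ inside $H_{D_j}$ then have value $t_j$. So each of their internal vertices has $c(p)\ge t_j$, and each of their ends has $c(v)\ge z(v)-t_j\ge t_j$. Thus $H_{D_j}$ avoids the large set $S=\{v:c(v)\le\lambda\}$. It follows that $H_{D_j}\subseteq H_S$, so $D_j$ is large. ∎

**Proof of Lemma 2.4.** The lemma is immediate if Algorithm 2 returns at Line 1. Otherwise let $z$ denote the final values, and put
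$$t=t_J,\qquad t^-=t_{J-1},\qquad K=H_{D_{J-1}},\qquad \rho=\rho(D_{J-1}).$$
Then $\rho<b/100$, and $t=\frac{33}{32}t^-$ by Lemma 2.3.

By definition $\omega=c$ on $D_J$. Lemma A.1 gives $0\le\omega\le c$. It also gives $\omega(p)=z_e$ for every internal vertex $p$ of a thread $e$, and
$$z(v)-t\le\omega(v)\le z(v)\qquad\text{for } v\in B. \tag{4}$$
Degree-two vertices on loops have $\omega=0$. Inside $K$ we have the stronger bound
$$\omega(v)\le z(v)-t^-\qquad\text{for } v\in B\cap V(K). \tag{5}$$
Indeed, such a vertex is not in $D_{J-1}$. If it is in $D_J$, then (5) is the condition under which it was added. Otherwise $\omega(v)=\max(0,z(v)-t)$, and $z(v)\ge t^-$ because every thread inside $K$ has value at least $t^-$.

*Lower bound for $X$.* The threads that avoid $X$ form a forest on $B\setminus X$. So there are at most $|B\setminus X|$ of them, each of value at most $t$. By (4),
$$\omega(X)\ \ge\ \sum_{e\in\mathcal T}z_e|X\cap e|-t|X\cap B|\ \ge\ z(\mathcal T)-tb. \tag{6}$$

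*Upper bound for $F$.* Let $F^-=F\cap V(K)$. Let $m'$ be the number of threads of $H$ inside $K$, and let $b'=|B\cap V(K)|$. Then $b'\ge b-\rho$. Counting thread by thread gives
$$|E(K)|-|V(K)|=m'-b',\qquad \sum_{v\in F^-}(d_K(v)-1)=\sum_{e\subseteq K}|F\cap e|-|F^-\cap B|.$$
By Fact 1.3, $|F\cap e|\le2$ for every thread $e$. Using (4), (5), and $z_e\ge t^-$ for $e\subseteq K$, we get
$$
\begin{aligned}
\omega(F)&\le\sum_{e\in\mathcal T}z_e|F\cap e|-t^-|F^-\cap B|\\
&=2z(\mathcal T)-\sum_{e\in\mathcal T}z_e\bigl(2-|F\cap e|\bigr)-t^-|F^-\cap B|\\
&\le2z(\mathcal T)-t^-\Bigl(\sum_{e\subseteq K}\bigl(2-|F\cap e|\bigr)+|F^-\cap B|\Bigr)\\
&=2z(\mathcal T)-t^-\Bigl(2m'-\sum_{v\in F^-}(d_K(v)-1)\Bigr).
\end{aligned}
$$
By Lemma 2.2 applied to $F^-$, the last parenthesis is at least
$$2b'+\frac{b-25\rho}{7}\ \ge\ \frac{15b-39\rho}{7}\ \ge\ \frac{14.61}{7}\,b\ \ge\ \frac{33}{16}\,b.$$
Since $\frac{33}{16}t^-=2t$, we obtain $\omega(F)\le2z(\mathcal T)-2tb$. By (6), this is at most $2\omega(X)$. ∎

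### A.3 Parallel Subroutines

**Basic primitives.** Sorting, prefix sums, spanning forests, connected components and subtree sums each take $O((m+n)\log n)$ work and $O(\log^2 n)$ depth deterministically (see [18, 19] for the graph primitives). Threads and loops are obtained within these bounds from the components induced by the degree-two vertices.

The same bounds suffice to compute a core. Take a spanning forest, and call the ends of non-forest edges *terminals*. The vertices on forest paths between distinct terminals induce a subgraph of minimum degree at least two. All other vertices lie in terminal-free subtrees, which are peeled away. So the former vertices form the core, and subtree sums identify them.

**Disjoint sets.** Given $O(n)$ nonempty sets of total size $O(m+n)$, we need a maximal subfamily of pairwise disjoint sets. This is a maximal independent set of their intersection graph.

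Luby's algorithm [16] repeatedly draws random priorities, selects all local minima, and removes them with their neighbors. It ends after $O(\log n)$ rounds with high probability. A round does not require building the intersection graph. Each element computes the least priority among the remaining sets containing it, and a set is selected if it is the unique minimum at all its elements. Sets containing an element of a selected set are then removed.

The total cost is $O((m+n)\log n)$ work and $O(\log^2 n)$ depth with high probability. Alternatively, we can build the intersection graph and use the deterministic NC algorithm of [16].

**Proof of Lemma 2.5.** Start with $y=0$, and let $g_v=r_v-y(v)$ be the remaining budget. A thread is *active* while $y_e<\kappa_e$ and both its ends have $g_v>s$. Condition (1) holds once no thread is active.

Each active thread holds a bid $q_e$, initially $s/(2N)$. Let $q(v)$ be the sum of active bids at $v$. A round consists of the following steps.

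1. Truncate each active bid to at most $\kappa_e-y_e$.
2. Call $v$ *congested* if $q(v)>g_v/8$.
3. Add each active bid $q_e$ to $y_e$.
4. Halve $q_e$ if an end of $e$ was congested, and double it otherwise.

We claim that $q(v)\le g_v/2$ at the start of every round. This holds initially, because an end of an active thread has $g_v>s$ and at most $N$ threads. If it holds at the start of a round, the new remaining budget is at least $g_v/2$. The new bids at $v$ sum to at most $g_v/4$, whether or not $v$ was congested. This proves the claim, so no budget is exceeded.

Suppose $e$ is still active after $R$ rounds. A congested end of $e$ has $s<g_v<8Ns$ and loses more than an eighth of $g_v$ in that round. So the bid of $e$ was halved $h\le2\log_{8/7}(8N)$ times. It was never truncated, since that would have made $y_e=\kappa_e$. It therefore equals $2^{R-2h}s/(2N)$. It is also at most $2s$, because the preceding bid was at most $s$. Hence $R\le2h+\log_2(4N)=O(\log n)$. Each round takes $O(m+n)$ work and $O(\log n)$ depth. ∎

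**Proof of Lemma 2.6.** Start with $U=V(K)\setminus(C\cup F_0)$, which induces a forest. A vertex of $(C\cap V(K))\setminus U$ is *eligible* if its neighbors in $U$ lie in distinct trees of $K[U]$. An ineligible vertex stays ineligible as $U$ grows.

We add eligible vertices to $U$, keeping $K[U]$ acyclic, until none remain. We then return $F=V(K)\setminus U$. This FVS is minimal: vertices of $F_0$ keep their witness cycles, and every other vertex of $F$ has one because it is ineligible.

Some trees will be *marked*. The *claim* of an eligible vertex consists of the vertex itself, its incident edges in $K$, and the unmarked trees adjacent to it. Each tree counts as one element, so the claims have total size $O(m+n)$. A round has two steps.

- **(a)** Erase all marks. Among all eligible vertices, choose a maximal set with disjoint claims and add it to $U$. Mark the trees containing the chosen vertices.
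- **(b)** Among the eligible vertices now adjacent to exactly one marked tree, choose a maximal set with disjoint claims and add it to $U$. The enlarged trees stay marked.

In each step the chosen vertices are pairwise non-adjacent, and each unmarked tree is joined to them by at most one edge in total. In step (b), each chosen vertex also has exactly one edge to a marked tree. So no cycle is created, and step (b) never joins two marked trees.

We show that a vertex $v$ still eligible at the end of a round is adjacent to at least two marked trees. In step (a), its claim met that of a chosen vertex, so $v$ became adjacent to a marked tree. If it became adjacent to two, they remain distinct. Otherwise $v$ took part in step (b), and its claim again met that of a chosen vertex. Then a further neighbor of $v$, previously outside all marked trees, entered one. As $v$ is eligible, these two neighbors lie in distinct marked trees.

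Consequently, each vertex chosen in step (a) of the next round claims at least two previously marked trees. The claims are disjoint, so the number of marked trees at least halves. After $O(\log n)$ rounds no eligible vertex remains. Each round uses two computations of disjoint sets and a constant number of basic primitives. ∎

### A.4 Proof of Theorem 1.1

Every cycle of $G$ lies in its core, so it suffices to analyze Algorithm 1.

*Number of phases.* Let $\Phi(H)=\sum_{v\in B}\min(d_H(v),5)\le5b$. Passing to $H_{D^+}$ increases no term and adds no new term. It decreases or removes the term of every touched vertex. Since $D^+$ is large, $\Phi$ falls by at least $b/100\ge\Phi/500$. So after $O(\log n)$ phases $b=0$. The graph is then a disjoint union of loops, and the next phase removes all of them.

*Approximation.* We prove by induction that Algorithm 1 returns a minimal FVS $F$ with $w(F)\le2w(X)$ for every FVS $X$ of $H$. This is trivial for the empty graph.

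Since $D^-\subseteq D^+$, the core of $H_{D^-}-D^+$ is $H_{D^+}$. Both calls to Complete are therefore valid. So $F^-$ is a minimal FVS of $H_{D^-}$, and $F$ is a minimal FVS of $H$. Moreover $F\setminus F^-\subseteq D^-$, which gives $F\cap V(H_{D^-})=F^-$.

We split $w$ into three non-negative parts.

- The function $w-c$ is a non-negative combination of functions $\gamma_Q$. Lemma 2.1 gives $(w-c)(F)\le2(w-c)(X)$.
- Lemma 2.4 gives $\omega(F)\le2\omega(X)$.
- The function $c-\omega$ vanishes on $D^+\supseteq F\setminus F^+$, and $X\cap V(H_{D^+})$ is an FVS of $H_{D^+}$. By induction, $(c-\omega)(F)=(c-\omega)(F^+)\le2(c-\omega)(X)$.

Adding the three inequalities gives $w(F)\le2w(X)$. This holds for every outcome of the random choices.

*Work and depth.* Each branch vertex of degree at most four can list, in constant work, the digons containing it and the diamonds in which it plays the role of $a$. This lists all $O(n)$ gadgets. We represent each by its at most four branch vertices. Clean then needs basic primitives and one computation of disjoint sets.

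We find $\lambda$ by binary search over the sorted weights, using $O(\log n)$ core computations. Each of the $O(\log n)$ layers uses one call to Pack and a constant number of basic primitives and core computations. By Lemmas 2.5 and 2.6, a phase costs $O((m+n)\log^2 n)$ work and $O(\log^3 n)$ depth with high probability. Summing over the $O(\log n)$ phases gives the stated bounds.

*Deterministic version.* Randomness occurs only in the computation of disjoint sets, which we can perform in deterministic NC. Suppose the weights are $L$-bit integers. Every computed weight, time, budget or bid is at most $2^L n^{O(1)}$. It is also a dyadic rational, and the exponent of its denominator is at most the number of halvings along a chain of dependent operations. These numbers therefore have $L+\operatorname{polylog}(n)$ bits, and the whole algorithm is in NC. ∎

## B Parallel Hardness of the Degree Rule

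We use the local-ratio form of the Becker–Geiger algorithm [4, 10]. While the core of the remaining graph is nonempty, it subtracts from the weights the largest multiple of the core's degree function that keeps them non-negative. It then selects and deletes a vertex of the core whose weight is zero. Finally, it scans the selected vertices in reverse order and drops each one whose removal leaves an FVS.

**Construction.** Deciding membership in the lexicographically first maximal independent set of a graph on $v_1,\dots,v_k$ is P-complete [11]. Given such a graph, add a vertex $h$ adjacent to every $v_i$, and a vertex $g$ adjacent only to $h$. Call the result $A$, and define
$$\tau(v_i)=k+1-i,\qquad\tau(h)=k+1,\qquad\tau(g)=\infty.$$
Form $G$ from $A$ by adding, for each edge $xy$, a *tip* adjacent to $x$ and $y$. Give $g$ and all tips weight $2k+3$. For every other vertex $x$, set
$$w(x)=2\sum_{y:\,xy\in E(A)}\min(\tau(x),\tau(y)).$$
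The construction takes logarithmic space, and all weights are $O(k^2)$.

**Proof of Theorem 1.2.** Let *time* be the sum of the multiples subtracted so far. We show by induction on time that each $x\in\{v_1,\dots,v_k,h\}$ is selected at time $\tau(x)$.

Until $h$ is selected, every unselected vertex of $A$ has an unselected neighbor in $A$. So the core is the union of the triangles on edges of $A$ with both ends unselected. The vertex $g$ and the tips have degree two, so their weights stay positive through time $k+1$.

By time $\theta\le\tau(x)$, the vertex $x$ has lost $2\sum_{y:\,xy\in E(A)}\min(\theta,\tau(y))$. It has a neighbor with a larger value of $\tau$, so this amount first reaches $w(x)$ at $\theta=\tau(x)$. The rule therefore selects $v_k,\dots,v_1,h$ in this order, without ties. The core is then empty.

The reverse scan keeps $h$, because of the triangle on $hg$. It then considers $v_1,\dots,v_k$ in order. If a neighbor of $v_i$ has already been dropped, the triangle on their edge forces $v_i$ to stay. Otherwise $v_i$, $g$ and the dropped vertices are independent in $A$. Together with the tips they induce a forest, so $v_i$ is dropped. The dropped vertices are thus exactly the lexicographically first maximal independent set. Since P is closed under complement, the theorem follows. ∎
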